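\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\Sol}{\mathfrak{Sol}_\infty}

\title{The connection problem for higher-order Painlev\'e III equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the connection problem for the isomonodromy equations of an $n\times n$ linear system with two poles of order two. The result holds for every $n$, on each non-resonant ray $t\to+\infty$ along which the linearized equation is oscillatory. We parameterize almost all complex solutions by $2n^2$ asymptotic parameters at infinity, and give these parameters in closed form in terms of the Stokes and connection matrices. For the unitary real form we treat every solution: its limit is a permutation determined by a Bruhat cell, and the asymptotic parameters are Darboux coordinates on a dense open subset of $T^*{\rm U}(n)$. We also identify the connection constant of the tau function with the generating function of the connection map.
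\end{abstract}

\section{Introduction}

This paper is concerned with the $n\times n$ linear system
\begin{equation}\label{lin}
\frac{dF}{d\xi}=\Big(U+\frac{A}{\xi}+\frac{t\,GVG^{-1}}{\xi^2}\Big)F,
\end{equation}
in which $U=\diag(u_j)$ and $V=\diag(v_j)$ each have distinct entries, $A\in\mathfrak{gl}_n$ and $G\in{\rm GL}_n$. Its isomonodromy equation in the variable $t$ is
\begin{equation}\label{iso}
\frac{dA}{dt}=[U,GVG^{-1}],\qquad t\frac{dG}{dt}=AG .
\end{equation}
The diagonal parts $\Lambda$ of $A$ and $\Lambda'$ of $G^{-1}AG$ are first integrals. The solutions are meromorphic on the universal cover of $\mathbb C^*$ \cite{Mi}. For $n=2$, \eqref{iso} is the third Painlev\'e equation. For general $n$ it is the radial part of the higher-order Painlev\'e III system of Wang and Xu \cite{WX}, whose matrices $V$ and $G$ are our $tV$ and $Gt^{-\Lambda'}$. It contains the radial $tt^*$ equations \cite{Du} and the radial Toda equations.

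The equation has two critical points, $t=0$ and $t=\infty$. The connection problem asks for the behaviour of a solution at one of them, given its behaviour at the other. For $n=2$ it was solved by McCoy, Tracy and Wu \cite{MTW} for a one-parameter family, and by Novokshenov \cite{No} and Kitaev \cite{Ki} for general solutions; see also \cite{FIKN}. For $n\ge3$, the earlier results known to us concern special families: Dubrovin's separatrix solutions \cite{Du}, the global solutions of the $tt^*$-Toda equations \cite{GIL}, and the $3\times 3$ radial Toda equation \cite{GIKMO}. Wang and Xu described almost all solutions at $t=0$ and computed their monodromy data. We describe almost all solutions at $t=\infty$ and connect the two descriptions.

The linearization of \eqref{iso} at $(A,G)=(0,\Id)$ consists of Bessel equations in the variables $2\omega_{jk}\sqrt t$, where $\omega_{jk}^2=(u_j-u_k)(v_j-v_k)$. Unless stated otherwise, $t>0$ and we assume:
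\begin{itemize}
\item[(P)] $(u_j-u_k)(v_j-v_k)>0$ for all $j\ne k$; we take $\omega_{jk}>0$.
\item[(N)] No three of the points $(u_j,v_j)\in\mathbb C^2$ lie on a complex line.
\end{itemize}
For $n=2$, (P) is the classical choice of the real axis. Given (P), condition (N) says that there is no resonance $\omega_{jl}=\omega_{jk}+\omega_{kl}$. The two main examples are:
\begin{itemize}
\item generic real $U$ and $V$, with the $v_j$ numbered in the same order as the $u_j$;
\item $V=\overline U$, with no three of the $u_j\in\mathbb C$ collinear. This is the $tt^*$ configuration with $t$ replaced by $-t$.
\end{itemize}

\subsection{Asymptotics of the solutions at infinity}

An \emph{asymptotic parameter} is a tuple $\p=(\alpha,\beta,\Lambda,g)$ of complex numbers $\alpha_{jk},\beta_{jk}$, indexed by the ordered pairs $j\ne k$, a diagonal matrix $\Lambda$, and an invertible diagonal matrix $g$. It has $2n^2$ components. We set $\nu_{jk}=-\I\alpha_{jk}\beta_{jk}$ and define $\Lambda'$ by
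\begin{equation}\label{bal}
\Lambda_j-\Lambda'_j=\sum_{k\ne j}(\nu_{jk}-\nu_{kj}).
\end{equation}

\noindent{\bf Boundary condition at infinity:} no $\nu_{jk}$ is a non-zero integer, and there are a real diagonal matrix $\kappa$ and a number $\varepsilon>0$ such that
\begin{equation}\label{bc}
|\re\nu_{jk}-\kappa_j+\kappa_k|\le\tfrac12-\varepsilon\qquad\text{for all }j\neq k.
\end{equation}

Put $x=\sqrt t$ and
\[
a_{jk}=\alpha_{jk}(2\omega_{jk}x)^{-\frac12-\nu_{jk}}e^{2\I\omega_{jk}x},\qquad
b_{jk}=\beta_{jk}(2\omega_{jk}x)^{-\frac12+\nu_{jk}}e^{-2\I\omega_{jk}x}.
\]
We denote the matrix units by $E_{jk}$, and write $X=O_\kappa(f)$ if $x^{\kappa}Xx^{-\kappa}=O(f)$.

\begin{theorem}\label{thmA}
For each $\p$ satisfying the boundary condition there is a solution of \eqref{iso}, free of poles for large $t$, such that as $t\to+\infty$
\begin{align}
x^{-\Lambda}Gx^{-\Lambda'}g^{-1}&=\Id+\sum_{j\ne k}(a_{jk}E_{jk}+b_{jk}E_{kj})+O_\kappa(x^{-2\varepsilon}),\label{asG}\\
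x^{-\Lambda}Ax^{\Lambda}&=\Lambda+\I x\sum_{j\ne k}\omega_{jk}(a_{jk}E_{jk}-b_{jk}E_{kj})+O_\kappa(x^{1-2\varepsilon}).\label{asA}
\end{align}
These are the first terms of complete asymptotic expansions in powers of $a_{jk}$, $b_{jk}$ and $1/x$, and no other solution has the same complete expansions. The map from $\p$ to the solution is holomorphic and injective.

Moreover, the image $\Sol$ of this map contains almost all solutions: in the space of initial values at any $t_0>0$, it is open and its complement has measure zero.
\end{theorem}

When $\varepsilon>1/3$, each non-zero oscillating term in \eqref{asG} is larger than the error, so $\p$ can be read from the displayed terms. The proof has three steps.
\begin{enumerate}
\item In Section \ref{sec3} we encode the monodromy data by one $2\times2$ matrix for each ordered pair $(j,k)$.
\item In Section \ref{sec4} we construct the solution from these matrices by the steepest descent method of Deift and Zhou \cite{DZ}, with the parabolic cylinder model of Its \cite{Its}.
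\item The monodromy data fix the $\nu_{jk}$ only modulo integers. Because of \eqref{bal}, the branches cannot be chosen one at a time. Lemma \ref{flow} identifies \eqref{bc} as the optimality condition of a minimum cost flow problem, and Section \ref{sec5} deduces that almost every solution is obtained.
\end{enumerate}

\subsection{The connection formula}\label{sec12}

Put $\xi=xe^s$ and $\Theta(s)=\diag(\theta_j(s))=Ue^s-Ve^{-s}$. By (P),
\begin{equation}\label{cosh}
\theta_j-\theta_k=2\I\omega_{jk}\cosh(s-s_{jk}),\qquad e^{s_{jk}}=\zeta_{jk}:=\frac{\I\omega_{jk}}{u_j-u_k}.
\end{equation}
We call the points $s_{jk}+2\pi\I\mathbb Z$ \emph{stationary}, and the horizontal lines through them \emph{critical}. Number the critical lines $\ell_a$, $a\in\mathbb Z$, from bottom to top, so that $\ell_{a+r}=\ell_a+2\pi\I$. Let $\math'S_a$ be the open strip between $\ell_a$ and $\ell_{a+1}$. We choose each $s_{jk}$ on one of $\ell_1,\dots,\ell_r$.

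Let $F_d^{(\infty)}$ and $F_d^{(0)}$ be the canonical solutions in a direction $d$ (Section \ref{sec21}), and put $C_d=(F_d^{(\infty)})^{-1}F_d^{(0)}$. For each $a$, choose an admissible $d_a$ with $\I d_a\in\mathcal S_a$, and order the indices by increasing $\re(u_je^{\I d_a})$. For this order, write the Gauss decomposition and define
\begin{equation}\label{J}
C_{d_a}=N_ah_aN_a',\qquad J_a=N_{a-1}^{-1}\cdot(F^{(\infty)}_{d_{a-1}})^{-1}F^{(\infty)}_{d_a}\cdot N_a .
\end{equation}
Here $N_a$ is upper unipotent, $h_a$ is diagonal and $N_a'$ is lower unipotent. The middle factor of $J_a$ is a product of Stokes factors. If $s_{jk}\in\ell_a$, let $K=K^{jk}$ be the $2\times2$ Schur complement of $J=J_a$ with entries
\begin{equation}\label{K}
K_{pq}=J_{pq}-J_{pT}J_{TT}^{-1}J_{Tq}\quad(p,q\in\{j,k\}),\qquad
T=\{l:\theta_l'(s_{jk})-\theta_j'(s_{jk})\in\I\mathbb R_{>0}\}.
\end{equation}
We call the monodromy data \emph{regular} if all these matrices are defined, and each $K^{jk}$ is invertible with non-zero diagonal entries. This is a Zariski open condition.

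\begin{theorem}\label{thmB}
For a solution with regular monodromy data, consider all $\nu=(\nu_{jk})$ that satisfy \eqref{bal} and
\begin{equation}\label{nu}
e^{2\pi\I\nu_{jk}}=\frac{\det K}{K_{jj}K_{kk}},\qquad K=K^{jk}.
\end{equation}
A solution belongs to $\Sol$ if and only if its monodromy data are regular, $\sum(\re\nu_{jk})^2$ has a unique minimizer on this set, and no entry of the minimizer is a non-zero integer. In that case $\nu$ is the minimizer, and
\begin{align}
\alpha_{jk}&=\frac{\Gamma(1+\nu_{jk})}{\sqrt{2\pi}}\,e^{\frac{\pi\I}2\nu_{jk}-\frac{\pi\I}4}\,\frac{K_{jk}}{K_{jj}}\,\chi^+_{jk},\qquad
\beta_{jk}=-\frac{\Gamma(1-\nu_{jk})}{\sqrt{2\pi}}\,e^{\frac{\pi\I}2\nu_{jk}+\frac{\pi\I}4}\,\frac{K_{kj}}{K_{jj}}\,\frac1{\chi^-_{jk}},\label{ab}\\
g_j&=(h_0)_j\prod_{k\ne j}e^{\nu_{jk}(s_{jk}-\pi\I)-\nu_{kj}(s_{kj}-\pi\I)}.\label{g}
\end{align}
Here, with principal branches,
\[
\chi^\pm_{jk}=e^{s_{jk}(\Lambda_j-\Lambda_k)}\,4^{-\nu_{kj}}\prod_{l\ne j,k}
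\frac{(1-\zeta_{jl}/\zeta)^{\nu_{jl}}(1-\zeta_{lk}/\zeta)^{\nu_{lk}}}{(1-\zeta_{lj}/\zeta)^{\nu_{lj}}(1-\zeta_{kl}/\zeta)^{\nu_{kl}}}\bigg|_{\zeta=\zeta_{jk}e^{\pm\I0}} .
\]
\end{theorem}

To connect this with $t=0$, note that \eqref{iso} is invariant under $(U,V)\mapsto(cU,V/c)$. After such a rotation and a renumbering, $\im u_1>\dots>\im u_n$. Then (P) gives $\im v_1<\dots<\im v_n$, so \cite[Theorem 1.2]{WX} applies with $d=0$. That theorem expresses the Stokes matrices and $C_0$ by Gamma functions of the boundary value $(\widehat A_0,G_0)$, which is defined by letting $t\to0$ and then degenerating $U$ and $V$. The Stokes matrices determine the Stokes factors by triangular factorization. Substitution in \eqref{J}--\eqref{g} therefore gives a closed formula for
\[
(\widehat A_0,G_0)\longmapsto(\alpha,\beta,\Lambda,g),
\]
valid for almost all solutions.

\begin{remark}
When the minimizer is not unique, the leading term is a rational function of the oscillating terms; see Proposition \ref{wall}. Rays on which some $\omega_{jk}$ is not real are not treated here. Already for $n=2$ they involve elliptic functions.
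\end{remark}

\begin{remark}
The minors in \eqref{K} are of the kind that Kenyon and Pemantle \cite{KP} attach to a rhombus tiling. For a single pole of order three, a factorization of the Stokes matrices through $2\times2$ systems was recently obtained by Xu \cite{Xu}.
\end{remark}

\subsection{The tau function and the unitary solutions}

At $t=0$ we use the parameters $\widehat A=\lim A$ and $\widehat G=\lim t^{-\widehat A}G$ of Proposition \ref{zero}. The tau function is defined by
\[
\frac{d}{dt}\log\tau=H:=\frac{\tr A^2}{2t}+\tr(UGVG^{-1}),\qquad \tau\sim t^{\frac12\tr\widehat A^2}\quad(t\to0).
\]
Let $\Omega$ be the open set of solutions given both by Proposition \ref{zero} and by Theorem \ref{thmA} with $\varepsilon>1/3$.

\begin{theorem}\label{thmC}
For a solution in $\Omega$, as $t\to+\infty$,
\[
\tau\sim\Upsilon\cdot x^{Q}\,e^{x^2\tr UV}\prod_{j\ne k}(2\omega_{jk})^{-\frac12\nu_{jk}^2}\,e^{2\I x\omega_{jk}\nu_{jk}},\qquad
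Q=\tfrac12\Big(\tr\Lambda^2+\tr\Lambda'^2-\sum_{j\ne k}\nu_{jk}^2\Big).
\]
The constant $\Upsilon$ equals $1$ on the diagonal solutions, and
\begin{equation}\label{ups}
d\log\Upsilon=\tr(\Lambda'g^{-1}dg)+\frac\I2\sum_{j\ne k}(\alpha_{jk}d\beta_{jk}-\beta_{jk}d\alpha_{jk})-\tr(\widehat A\,d\widehat G\,\widehat G^{-1})+d(Q-\tr\widehat A^2).
\end{equation}
In particular, the connection map $(\widehat A,\widehat G)\mapsto\p$ is symplectic.
\end{theorem}

Thus a quadrature determines $\Upsilon$ on the components of $\Omega$ that contain diagonal solutions. We use the action method of Its and Prokhorov \cite{IP}. In the sine-Gordon case they evaluated the constant in Barnes functions, as conjectured in \cite{ILT}. We do not carry out that evaluation for general $n$.

For real $U$ and $V$, call a solution \emph{unitary} if $A^\dagger=-A$ and $G\in{\rm U}(n)$. The pair $(\widehat G,\widehat A)$ identifies the set of these solutions with $T^*{\rm U}(n)$. In the variable $x$, \eqref{iso} is then Newton's equation on ${\rm U}(n)$ with friction $1/x$, for the potential whose gradient flow is Brockett's sorting flow \cite{Br}. Let $P_w$ be the permutation matrix with $P_we_j=e_{w(j)}$, and let $B_+$ and $B_-$ be the groups of upper and lower triangular matrices.

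\begin{theorem}\label{thmD}
Let $u_1>\dots>u_n$ and $v_1>\dots>v_n$ be real; {\rm(N)} is not assumed. For an arbitrary unitary solution, define $w$ by $C_{\pi/2}\in B_+P_w^{-1}B_-$.
\begin{enumerate}
\item[$(1)$] $GVG^{-1}=\diag(v_{w(1)},\dots,v_{w(n)})+O(t^{-1/4})$ as $t\to+\infty$.
\item[$(2)$] Suppose that the points $(u_j,v_{w(j)})$ satisfy {\rm(N)}, and replace $(V,G)$ by $(P_w^{-1}VP_w,GP_w)$. Then \eqref{asG} and \eqref{asA} hold with $\kappa=0$, $\varepsilon=\frac12$ and $\beta_{jk}=-\overline{\alpha_{jk}}$. The sums run over the pairs that are not inversions of $w$.
\item[$(3)$] Under {\rm(N)}, the map $(\alpha,g,\Lambda')\mapsto(\widehat G,\widehat A)$ is a symplectomorphism from $\mathbb C^{n(n-1)}\times T^*{\rm U}(1)^n$ onto the set $\{w={\rm id}\}$. This set is open and of full measure in $T^*{\rm U}(n)$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

\subsection{Canonical solutions and the behaviour at $t=0$}\label{sec21}

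The following facts are standard \cite{BJL,JMU}. A direction $d$ is \emph{admissible} if no $(u_j-u_k)e^{\I d}$ with $j\neq k$ is real. By (P), no $(v_j-v_k)e^{-\I d}$ is then real. For such $d$, \eqref{lin} has unique solutions, entire in $s$, with
\begin{equation}\label{can}
\begin{aligned}
F^{(\infty)}_d&=(\Id+O(e^{-s}))\,x^{\Lambda}e^{s\Lambda+x\Theta},&&\re s\to+\infty,\\
F^{(0)}_d&=(G+O(e^{s}))\,x^{-\Lambda'}e^{s\Lambda'+x\Theta},&&\re s\to-\infty,
\end{aligned}
\end{equation}
for $|\im s-d|\le\pi/2$. These asymptotics persist in every open strip $\mathcal S_a$ that meets this region. The transition matrices between the canonical solutions are holomorphic in $(A,G)$ and constant along solutions of \eqref{iso}.

Two solutions have the same asymptotics \eqref{can} at one end of a strip if and only if they differ by a unipotent right factor whose $(j,k)$ entry, $j\neq k$, vanishes unless $e^{x(\theta_j-\theta_k)}$ decays at that end.

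\begin{prop}[{\cite[Proposition 4.2]{WX}}]\label{zero}
Let $\widehat G\in{\rm GL}_n$, and let the eigenvalues of $\widehat A$ have real parts that differ by less than $1$. For some $\epsilon>0$ there is a unique solution of \eqref{iso} for which
\[
A-\widehat A,\qquad t^{-\widehat A}(A-\widehat A)t^{\widehat A},\qquad t^{-\widehat A}G-\widehat G
\]
are $O(t^\epsilon)$ as $t\to0$.
\end{prop}

We have absorbed constant factors of \cite{WX} into $\widehat G$. The solution is a locally uniform limit of Picard iterates. Hence it is holomorphic in $(\widehat A,\widehat G)$, and the estimates are locally uniform.

\subsection{The parabolic cylinder system}

\begin{lemma}\label{weber}
Let $\alpha,\beta\in\mathbb C$, $\nu=-\I\alpha\beta$ and $\sigma_3=\diag(1,-1)$. The system
$W'=\I\left(\begin{smallmatrix}z/2&\alpha\\-\beta&-z/2\end{smallmatrix}\right)W$
has entire solutions $W_l$, $l\in\mathbb Z$, with
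\[
\widehat W_l:=W_l\,z^{-\nu\sigma_3}e^{-\I z^2\sigma_3/4}\sim
\begin{pmatrix}f_1&-\alpha f_2/z\\-\beta f_3/z&f_4\end{pmatrix},\qquad |\arg z-\tfrac{l\pi}2|<\tfrac\pi2,
\]
where $f_1,\dots,f_4\in1+z^{-2}\mathbb C[\nu][[z^{-2}]]$. The matrix $W_l^{-1}W_{l+1}$ is upper unipotent for even $l$ and lower unipotent for odd $l$. Moreover $W_2=W_{-2}e^{2\pi\I\nu\sigma_3}$, and
\[
(W_0^{-1}W_1)_{12}=\frac{\sqrt{2\pi}\,\alpha\, e^{\frac{\pi\I}4-\frac{\pi\I\nu}2}}{\Gamma(1+\nu)},\qquad
(W_{-1}^{-1}W_0)_{21}=-\frac{\sqrt{2\pi}\,\beta\, e^{-\frac{\pi\I}4-\frac{\pi\I\nu}2}}{\Gamma(1-\nu)}.
\]
\end{lemma}

\begin{proof}
The lemma is classical, and we only check the constants. Put $y=e^{-\pi\I/4}z$ and let $\mathcal D_\nu$ be the parabolic cylinder function. Matching recessive solutions gives $(W_0)_{11}=e^{\pi\I\nu/4}\mathcal D_\nu(y)$ and
\[
(W_0)_{12}=-\alpha e^{\frac{\pi\I(\nu+1)}4}\mathcal D_{-\nu-1}(\I y),\qquad
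(W_1)_{12}=-\alpha e^{-\frac{3\pi\I(\nu+1)}4}\mathcal D_{-\nu-1}(-\I y).
\]
The first constant follows from the identity
\[
\sqrt{2\pi}\,\mathcal D_\nu(y)=\Gamma(1+\nu)\big(e^{\pi\I\nu/2}\mathcal D_{-\nu-1}(\I y)+e^{-\pi\I\nu/2}\mathcal D_{-\nu-1}(-\I y)\big).
\]
Passing to $\overline{W(\bar z)}$ and exchanging the two indices replaces $(\alpha,\beta,l)$ by $(\bar\beta,\bar\alpha,-l)$. This gives the second constant.
\end{proof}

\subsection{Riemann--Hilbert problems of small norm}\label{small}

We use the following standard result \cite{DZ}, \cite[Chapter 8]{FIKN}. Fix a finite union of smooth arcs and rays in the $\zeta$-plane. Let $\mathcal J$ be a piecewise analytic jump matrix of determinant one, with trivial cyclic product at each vertex. Assume that $\mathcal J-\Id$ vanishes to infinite order at $0$ and $\infty$, in sectors around the rays. If $\|\mathcal J-\Id\|_\infty$ is small enough, then the problem $Z_+=Z_-\mathcal J$, $Z(\infty)=\Id$ has exactly one bounded solution. It has determinant one and is given by the Neumann series of iterated Cauchy integrals of $\mathcal J-\Id$. It has asymptotic power series at $0$ and $\infty$, and depends holomorphically on parameters.

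\section{Monodromy data adapted to the limit $t\to\infty$}\label{sec3}

\subsection{Adapted solutions}

Write $s-s_{jk}=\sigma+\I\varphi$. By \eqref{cosh},
\begin{equation}\label{sign}
\re(\theta_j-\theta_k)=-2\omega_{jk}\sinh\sigma\,\sin\varphi .
\end{equation}
So the orders of dominance at the two ends of a strip are opposite.

\begin{definition}
A fundamental solution $F_a$ of \eqref{lin} is \textbf{adapted} to $\mathcal S_a$ if, in that strip, $F_a$ has the first asymptotics in \eqref{can} and $F_ah_a$ has the second, for some diagonal matrix $h_a$.
\end{definition}

By Section \ref{sec21}, an adapted solution exists if and only if $C_{d_a}$ has the decomposition \eqref{J}. It is then unique and equals $F^{(\infty)}_{d_a}N_a$. Hence $F_a=F_{a-1}J_a$. Uniqueness also gives
\begin{equation}\label{per}
F_{a+r}(s+2\pi\I)=F_a(s)e^{2\pi\I\Lambda},\quad
J_{a+r}=e^{-2\pi\I\Lambda}J_ae^{2\pi\I\Lambda},\quad
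h_{a+r}=h_ae^{2\pi\I(\Lambda'-\Lambda)}.
\end{equation}

Fix a critical line $\ell_a$. Two indices lie in the same \emph{block} if $\theta_j-\theta_k$ is imaginary on $\ell_a$. The stationary points cut $\ell_a$ into intervals $I$. We order each block by
\[
j\prec_Ik\iff-\I(\theta_j'-\theta_k')>0\ \text{ on }I.
\]
This means that $e^{x(\theta_j-\theta_k)}$ is small just above $I$. By (N), distinct pairs with the same stationary point are disjoint. So $j$ and $k$ are adjacent in the orders on both sides of $s_{jk}$, with $j\prec k$ on the right and $k\prec j$ on the left. The indices that precede both form the set $T$ of \eqref{K}.

We consider the factorizations
\begin{equation}\label{LDR}
J_a=L_ID_IR_I,
\end{equation}
where $D_I$ is diagonal, and $R_I$ and $L_I$ are block diagonal and respectively upper and lower unipotent for $\prec_I$.

\begin{lemma}\label{ends}
Suppose that $F_{a-1}$ and $F_a$ exist. Then $J_a$ is block diagonal, and \eqref{LDR} exists on both unbounded intervals. On the right one $D_I=\Id$, and on the left one $D_I=h_{a-1}h_a^{-1}$. At the corresponding end, the asymptotics of $F_a$ holds for $F_aR_I^{-1}$, and that of $F_{a-1}$ holds for $F_{a-1}L_I$, uniformly in a band around $\ell_a$.
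\end{lemma}

\begin{proof}
Let $\ell_a=\{\im s=\phi\}$ and take an admissible $d$ close to $\phi$. Then $F_a=F_d^{(\infty)}N_+$ and $F_{a-1}=F_d^{(\infty)}N_-$, where $N_\pm$ are upper unipotent for the orders of the two strips. Both orders refine the order of the blocks by $\re(u_je^{\I\phi})$. So $J_a=N_-^{-1}N_+$ is block upper triangular. The same argument at $-\infty$ shows that it is block lower triangular.

Write $N_\pm=N_\pm^{\rm off}N_\pm^{\rm bl}$, where $N_\pm^{\rm bl}$ is the block diagonal part. Then $J_a=(N_-^{\rm bl})^{-1}N_+^{\rm bl}$, which is \eqref{LDR} on the right interval. It follows that $F_aR_I^{-1}=F_d^{(\infty)}N_+^{\rm off}$ and $F_{a-1}L_I=F_d^{(\infty)}N_-^{\rm off}$. The exponentials attached to the off-diagonal entries of $N_\pm^{\rm off}$ decay in a whole band around $\ell_a$, which gives the asymptotics. At the left end, apply the same argument to $F_ah_a$ and $F_{a-1}h_{a-1}$.
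\end{proof}

\subsection{Factorization at the stationary points}

Assume that the monodromy data are regular. Let $s_*\in\ell_a$ be stationary, with adjacent intervals $I$ on the right and $I'$ on the left. Group together the indices of each pair $(j,k)$ with $s_{jk}=s_*$. Block Gauss elimination gives $J_a=L_*K_*R_*$, where $K_*$ is a direct sum of scalars and of the matrices $K^{jk}$. The factors $R_*$ and $L_*$ are upper and lower unipotent for both $\prec_I$ and $\prec_{I'}$.

For $K=K^{jk}$, with indices in the order $(j,k)$, we have
\begin{equation}\label{two}
\begin{aligned}
K&=\begin{pmatrix}1&0\\K_{kj}/K_{jj}&1\end{pmatrix}
\begin{pmatrix}K_{jj}&0\\0&\det K/K_{jj}\end{pmatrix}
\begin{pmatrix}1&K_{jk}/K_{jj}\\0&1\end{pmatrix}\\
&=\begin{pmatrix}1&K_{jk}/K_{kk}\\0&1\end{pmatrix}
\begin{pmatrix}\det K/K_{kk}&0\\0&K_{kk}\end{pmatrix}
\begin{pmatrix}1&0\\K_{kj}/K_{kk}&1\end{pmatrix}.
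\end{aligned}
\end{equation}
Inserting the first line in $L_*K_*R_*$ gives \eqref{LDR} on $I$, and inserting the second gives it on $I'$. So \eqref{LDR} exists on every interval. If $\nu$ satisfies \eqref{nu}, then
\begin{equation}\label{DD}
D_{I'}=D_I\prod_{s_{jk}=s_*}e^{2\pi\I\nu_{jk}(E_{jj}-E_{kk})}.
\end{equation}

Define the diagonal matrix $\Delta(s)$, with principal branches, by
\[
\Delta_j(s)=e^{s\Lambda_j}\prod_{k\ne j}(1-e^{s_{jk}-s})^{\nu_{jk}}(1-e^{s_{kj}-s})^{-\nu_{kj}}.
\]
Its cuts run to the left from the stationary points. By \eqref{DD}, its boundary values from above and from below satisfy $\Delta_+=\Delta_-D_I$ on every interval. The constants of Theorem \ref{thmB} are
\[
\chi_{jk}^\pm=\lim\,(s-s_{jk})^{-2\nu_{jk}}\Delta_j(s)/\Delta_k(s),
\]
where $s\to s_{jk}$ from above or from below. In particular $\chi_{jk}^+/\chi_{jk}^-=K_{jj}^2/\det K$. The reflection formula for the Gamma function now shows that \eqref{ab} implies
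\begin{equation}\label{prod}
\frac{K_{jk}K_{kj}}{\det K}=\alpha_{jk}\beta_{jk}\,\frac{e^{-2\pi\I\nu_{jk}}-1}{\I\nu_{jk}},
\end{equation}
where the fraction is extended continuously to $\nu_{jk}=0$. Therefore, if $\nu_{jk}\notin\mathbb Z\setminus\{0\}$, then \eqref{nu} is equivalent to $\alpha_{jk}\beta_{jk}=\I\nu_{jk}$.

\begin{lemma}\label{rec}
Let $\p$ be an asymptotic parameter in which no $\nu_{jk}$ is a non-zero integer. There are unique block diagonal matrices $J_1,\dots,J_r$, with $D_I=\Id$ on the right unbounded intervals, whose Schur complements satisfy \eqref{nu} and \eqref{ab}. They are holomorphic in $\p$.
\end{lemma}

\begin{proof}
Fix a line. List the pairs that are stationary on it from right to left, as $e_1,\dots,e_N$; pairs at the same point are listed in any order. Transposing them one after another gives orders $\prec_0,\dots,\prec_N$. Let $\mathcal N_q$ be the group of block diagonal matrices that are upper unipotent for both $\prec_0$ and $\prec_q$. Its off-diagonal entries are at $e_{q+1},\dots,e_N$.

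We claim that the matrices $J$ which satisfy the conditions at the right end and at $e_1,\dots,e_q$ form one double coset $\mathcal N_q^{\mathsf T}J\mathcal N_q$. This is clear for $q=0$. Assume it for $q$. On this double coset, $J=LDR$ for the order $\prec_q$, and $D$ is fixed by \eqref{DD}. The two groups act by multiplying $L$ and $R$.

Let $e_{q+1}=(j,k)$. By \eqref{two}, the formulas \eqref{ab} prescribe exactly the entries $R_{jk}$ and $L_{kj}$. Then \eqref{nu} follows from \eqref{prod}. Since $j$ and $k$ are adjacent for $\prec_q$, the $(j,k)$ entry is additive on upper unipotent matrices. It maps $\mathcal N_q$ onto $\mathbb C$ with kernel $\mathcal N_{q+1}$. This proves the claim for $q+1$. Finally, $\mathcal N_N$ is trivial, and every step is holomorphic in $\p$.
\end{proof}

\subsection{The choice of branches}

A \emph{circulation} is a family of integers $m=(m_{jk})_{j\ne k}$ with $\sum_k(m_{jk}-m_{kj})=0$ for all $j$. The next proof is the usual duality between flows and potentials; see \cite{AMO}.

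\begin{lemma}\label{flow}
For regular monodromy data, the solutions $\nu$ of \eqref{bal} and \eqref{nu} form one coset of the lattice of circulations. A solution satisfies \eqref{bc} for some $\kappa$ and some $\varepsilon>0$ if and only if it is the unique minimizer of $\sum(\re\nu_{jk})^2$. Every minimizer satisfies \eqref{bc} with $\varepsilon=0$ for some $\kappa$.
\end{lemma}

\begin{proof}
Multiply the matrices $D_I$ over the left unbounded intervals of $\ell_1,\dots,\ell_r$. By Lemma \ref{ends} and \eqref{per}, the product is $h_0h_r^{-1}=e^{2\pi\I(\Lambda-\Lambda')}$. So by \eqref{DD}, any solution of \eqref{nu} satisfies \eqref{bal} up to an integer vector. The entries of this vector add up to zero, because $\tr\Lambda=\tr\Lambda'$. It can therefore be removed by integer shifts of the $\nu_{jk}$. This proves the first assertion.

Assume \eqref{bc} with $\varepsilon>0$, and let $m\ne0$ be a circulation. Since $\sum m_{jk}(\kappa_j-\kappa_k)=0$,
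\[
\sum(\re\nu_{jk}+m_{jk})^2-\sum(\re\nu_{jk})^2=\sum m_{jk}\big(m_{jk}+2(\re\nu_{jk}-\kappa_j+\kappa_k)\big)>0 .
\]

Conversely, let $\nu$ be a minimizer. For each $(j,k)$, draw an arrow $j\to k$ of length $\frac12+\re\nu_{jk}$ and an arrow $k\to j$ of length $\frac12-\re\nu_{jk}$. These two arrows form a cycle of length $1$. Any other simple cycle defines a non-zero circulation with entries $0,\pm1$, and its length is half the corresponding increase of $\sum(\re\nu_{jk})^2$.

So all cycles have non-negative length. If the minimizer is unique, the lengths are positive, and they stay positive when every arrow is shortened by a small $\varepsilon>0$. Let $\kappa_j$ be the least length of a path from $j$ to $n$, with the shortened arrows in the second case. The triangle inequalities for $\kappa$ are exactly \eqref{bc}.
\end{proof}

\section{Construction of the solutions with given asymptotics as $t\to\infty$}\label{sec4}

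\subsection{The Riemann--Hilbert problem}

Fix a small $\eta>0$. Surround each critical line by a band of half-width $\eta$. Through each stationary point draw the two segments of slope $\pm1$ that cross the band. The band is then divided into a trapezoid above and below each interval, and a triangle above and below each stationary point.

Given the $J_a$, define constant matrices $M_a$ by $M_0=\Id$ and $M_a=M_{a-1}J_a$. Let $M(s)=M_a$ in the part of $\mathcal S_a$ outside the bands. In the band around $\ell_a$, let
\[
M(s)=\begin{cases}
M_aR_I^{-1}\ \text{ and }\ M_{a-1}L_I&\text{in the trapezoids above and below }I,\\
M_aR_*^{-1}\ \text{ and }\ M_{a-1}L_*&\text{in the triangles above and below }s_*.
\end{cases}
\]
The jump of $M$ across $I$ is $D_I$. Its jumps across the four half-segments at $s_*$ are the unipotent factors in \eqref{two}.

\medskip
\noindent{\bf Problem RH.} Find an entire matrix function $\Psi(s)$ such that
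\[
Y=\Psi Me^{-x\Theta}\Delta^{-1}
\]
is $2\pi\I$-periodic, tends to $\Id$ as $\re s\to+\infty$, and is bounded as $\re s\to-\infty$.
\medskip

We regard $Y$ as a function of $\zeta=e^s$, and write $Y=\Id+Y_1\zeta^{-1}+\cdots$ at infinity.

\begin{lemma}\label{RH}
Consider a solution of \eqref{iso} with regular monodromy data, and let $\nu$ satisfy \eqref{bal} and \eqref{nu}. Away from the poles of the solution, $\Psi=x^{-\Lambda}F_0$ solves Problem RH. With $g$ defined by \eqref{g},
\begin{equation}\label{read}
x^{-\Lambda}Gx^{-\Lambda'}=Y(0)\,g,\qquad x^{-\Lambda}Ax^{\Lambda}=\Lambda+x[Y_1,U].
\end{equation}
\end{lemma}

\begin{proof}
Periodicity follows from \eqref{per}. The conditions at the two ends follow from Lemma \ref{ends}, since $\Delta e^{-s\Lambda'}$ has an invertible limit at the left end of each strip by \eqref{bal}. At the left end of $\mathcal S_0$ we have $\log(1-e^{s_{jk}-s})=s_{jk}-s-\pi\I+o(1)$. So the limit there is $gh_0^{-1}$, which gives the first formula. The second is the constant term of $\partial_s\Psi\,\Psi^{-1}$ at $\zeta=\infty$.
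\end{proof}

\subsection{The local parametrix}

Now start from a parameter $\p$ as in Lemma \ref{rec}. Define $J_1,\dots,J_r$ by that lemma, and the other $J_a$ by \eqref{per}. In the disc $|s-s_{jk}|\le\eta/2$ put
\[
z=2\sqrt{2\omega_{jk}x}\,\sinh\frac{s-s_{jk}}2,\qquad\text{so that}\qquad x(\theta_j-\theta_k)=2\I\omega_{jk}x+\frac{\I z^2}2 .
\]
Define $c(s)$ in the upper and lower half-discs by
\[
e^{x(\theta_j-\theta_k)}\Delta_j/\Delta_k=\chi_{jk}^\pm\,c\,z^{2\nu_{jk}}e^{\I z^2/2}.
\]
Then $c=(2\omega_{jk}x)^{-\nu_{jk}}e^{2\I\omega_{jk}x}\psi(s)$. Here $\psi$ is holomorphic and non-vanishing in the disc, independent of $x$, and $\psi(s_{jk})=1$.

Let $\Pi$ be the identity matrix, except that for each pair $(j,k)$ stationary at the centre of the disc its $(j,k)$ block is
\[
c^{\sigma_3/2}\,\widehat W_l(z)\,c^{-\sigma_3/2}.
\]
Here $\widehat W_l$ is given by Lemma \ref{weber} for $(\alpha_{jk},\beta_{jk})$. We take $l=0$ in the right trapezoids, $l=\pm1$ in the upper and lower triangles, and $l=\pm2$ in the upper and lower left trapezoids.

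\begin{lemma}\label{loc}
The function $\Pi\Delta e^{x\Theta}M^{-1}$ is holomorphic and invertible in the disc.
\end{lemma}

\begin{proof}
Let $I$ be the interval on the right of the centre. In the $(j,k)$ block,
\[
\Pi\Delta e^{x\Theta}=\rho\,c^{\sigma_3/2}\,W_l\,\delta^\pm
\]
in the two half-discs. Here $\rho$ is a non-vanishing holomorphic scalar, and $\delta^\pm$ are constant diagonal matrices with $\delta^+=\delta^-D_I$ and $\delta_j^\pm/\delta_k^\pm=\chi_{jk}^\pm$. It suffices to show that $W_l\delta^\pm$ has the same jumps as $M$; for the remaining indices the only jump is $D_I$.

On $I$ both jumps equal $D_I$. On the two right half-segments, the jumps of $W_l\delta^\pm$ have off-diagonal entries $(W_0^{-1}W_1)_{12}/\chi_{jk}^+$ and $(W_{-1}^{-1}W_0)_{21}\chi_{jk}^-$. By Lemma \ref{weber} and \eqref{ab}, these are $K_{jk}/K_{jj}$ and $K_{kj}/K_{jj}$, as in the first line of \eqref{two}.

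So for both functions the total jump from the lower to the upper triangle is $K$. For both, the three jumps on the left factor $K$ as upper unipotent times diagonal times lower unipotent. This factorization is unique, so these jumps agree as well.
\end{proof}

\subsection{Solution of the problem for large $x$}

\begin{prop}\label{exist}
Let $\p$ satisfy the boundary condition. For large $x$, locally uniformly in $\p$, Problem RH has a unique solution, which is holomorphic in $\p$. The formulas \eqref{read} define a solution of \eqref{iso} with the expansions of Theorem \ref{thmA}. Its adapted solutions are $x^\Lambda\Psi M_a$, and $h_0$ is given by \eqref{g}.
\end{prop}

\begin{proof}
\emph{Step 1.} Put $Z=Y$ outside the discs and $Z=Y\Pi^{-1}$ inside. By Lemma \ref{loc}, Problem RH is equivalent to a problem for $Z$ with no jump or singularity inside the discs. There is no jump on the critical lines, because $\Delta_+=\Delta_-D_I$.

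On the edges of the bands, and on the half-segments outside the discs, the jumps are constant unipotent matrices conjugated by $\Delta e^{x\Theta}$. By \eqref{sign} and the definition of $\prec_I$, they are $\Id+O(\exp(-c_0xe^{|\re s|}))$ for some $c_0>0$. On the circles, $Z_{\rm out}=Z_{\rm in}\Pi$, and Lemma \ref{weber} gives
\begin{equation}\label{Pi}
\Pi=\Id-\sum\frac{\psi\,a_{jk}E_{jk}+\psi^{-1}b_{jk}E_{kj}}{2\sinh\frac12(s-s_{jk})}+O_\kappa(x^{-1}).
\end{equation}
The sum is over the pairs that are stationary at the centre. By \eqref{bc}, each of its terms is $O_\kappa(x^{-\varepsilon})$.

Section \ref{small} therefore applies to $x^\kappa Zx^{-\kappa}$. The first Cauchy integral is evaluated by residues:
\[
Y=\Id-\sum_{j\ne k}\frac{\zeta_{jk}}{\zeta-\zeta_{jk}}(a_{jk}E_{jk}+b_{jk}E_{kj})+O_\kappa\Big(\frac{x^{-2\varepsilon}}{1+|\zeta|}\Big)
\]
near $\zeta=0$ and $\zeta=\infty$. Since $(u_j-u_k)\zeta_{jk}=\I\omega_{jk}$, \eqref{read} gives \eqref{asG} and \eqref{asA}.

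Give $a_{jk}$ and $b_{jk}$ degree one, and $1/x$ degree two. By Lemma \ref{weber}, $\Pi$ has a complete expansion in these variables, with coefficients entire in $(\nu,\Lambda)$. Inserting it in the Neumann series gives such expansions for $Y(0)$ and $Y_1$. The error after the terms of degree less than $N$ is $O_\kappa(x^{-N\varepsilon})$.

\emph{Step 2.} Let $\mathsf G$ and $\mathsf A$ be the right hand sides of \eqref{read}, and put $\mathsf B=\mathsf GV\mathsf G^{-1}$. The logarithmic derivatives of $\Psi$ are entire and periodic in $s$. The expansions of $Y$ at $0$ and $\infty$ and Liouville's theorem give
\[
\partial_s\Psi=(xUe^s+\mathsf A+x\mathsf Be^{-s})\Psi,\qquad
x\partial_x\Psi=(xUe^s+\mathsf A-\Lambda-x\mathsf Be^{-s})\Psi .
\]
The same expansions show that $\mathsf A$ and $\mathsf G^{-1}\mathsf A\mathsf G$ have diagonal parts $\Lambda$ and $\Lambda'$.

Add the two equations and let $\re s\to-\infty$. This gives $x\partial_x\mathsf G=(2\mathsf A-\Lambda)\mathsf G-\mathsf G\Lambda'$, which is the second equation of \eqref{iso}. As a function of $(\xi,t)$, $F=x^\Lambda\Psi$ satisfies \eqref{lin} and $\partial_tF=-\xi^{-1}GVG^{-1}F$. Their compatibility gives the first equation of \eqref{iso}. Finally, $Y(\infty)=\Id$ and $Y(0)=\mathsf Gg^{-1}$ show that $FM_a$ is adapted to $\mathcal S_a$, with the stated $h_0$.
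\end{proof}

\section{The connection formula and the generic solution}\label{sec5}

\subsection{Almost every solution belongs to $\Sol$}

We define $\Sol$ as the set of solutions given by Proposition \ref{exist}.

\begin{proof}[Proof of Theorem \ref{thmB}]
The solution constructed from $\p$ has the matrices $J_a$ of Lemma \ref{rec}. So its monodromy data are regular and satisfy \eqref{nu}--\eqref{g}. By Lemma \ref{flow}, $\nu$ is the unique minimizer.

Conversely, take a solution with the properties in the theorem, and define $\p$ by \eqref{ab} and \eqref{g}. By \eqref{prod}, $\nu_{jk}=-\I\alpha_{jk}\beta_{jk}$. By Lemma \ref{flow}, $\p$ satisfies the boundary condition. By the uniqueness in Lemma \ref{rec}, the solution and the parameter $\p$ lead to the same Problem RH. Lemma \ref{RH} and Proposition \ref{exist} show that the given solution is the one constructed from $\p$.
\end{proof}

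\begin{proof}[Proof of Theorem \ref{thmA}]
Proposition \ref{exist} gives existence, the expansions and holomorphy. Theorem \ref{thmB} recovers $\p$ from the solution, so the map is injective. An injective holomorphic map between manifolds of dimension $2n^2$ is biholomorphic onto an open set.

\emph{Uniqueness.} Let $T_x$ send a parameter to the value of $(A,G)$ at $x$. On a fixed small ball around $\p$, the matrices $A$, $G$ and $G^{-1}$ are bounded by a power of $x$. The flow \eqref{iso} preserves the product of $dA$ and the invariant volume form of ${\rm GL}_n$. So $|\det dT_x(\p)|$ is bounded below by a power of $x$. By the Cauchy estimates and the inverse function theorem, the image of the ball of radius $1/x$ around $\p$ contains the ball of radius $x^{-C}$ around $T_x(\p)$, for some $C$. A solution with the same complete expansions therefore has a parameter within $1/x$ of $\p$, for every large $x$. This parameter must be $\p$.

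\emph{Measure.} The minors that define regularity are meromorphic functions on the connected manifold of initial values. At $(A,G)=(0,\Id)$ all $C_d$ and $J_a$ are the identity. So regularity fails only on a proper analytic subset.

On its complement, the functions $X_{jk}=e^{2\pi\I\nu_{jk}}$ are holomorphic. No non-trivial monomial in them is constant, because the $\nu_{jk}$ take all small values near the trivial solution. If $\nu$ and $\nu+m$ are distinct minimizers, then $2\sum m_{jk}\re\nu_{jk}\in\mathbb Z$, so $\prod X_{jk}^{m_{jk}}$ is real. If $\nu_{jk}$ is an integer, then $X_{jk}=1$. These countably many conditions define a set of measure zero. By Theorem \ref{thmB}, all other regular solutions lie in $\Sol$.
\end{proof}

\subsection{Solutions with several minimizers}

Consider regular monodromy data with all $e^{2\pi\I\nu_{jk}}\ne1$. Take any minimizer $\nu$, and $\kappa$ as in the last assertion of Lemma \ref{flow}. Define $\p$ by \eqref{ab} and \eqref{g}. After conjugation by $x^\kappa$, each of the terms $a_{jk}E_{jk}$ and $b_{jk}E_{kj}$ either decays like a power of $x$ or has constant non-zero modulus. List the terms of the second kind as $\gamma_fE_{f'f''}$, and put $\zeta_f=\zeta_{jk}$. Each ordered pair $(j,k)$ contributes at most one of them. Consider the linear system for column vectors $y_f$
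\begin{equation}\label{sol}
y_f+\gamma_f\sum_{q:\,q''=f'}\frac{\zeta_q}{\zeta_f-\zeta_q}\,y_q=\gamma_f\,e_{f'} .
\end{equation}
The denominators are non-zero by (N).

\begin{prop}\label{wall}
There is $\epsilon>0$ such that
\[
x^{-\Lambda}Gx^{-\Lambda'}g^{-1}=\Id+\sum_fy_fe_{f''}^{\mathsf T}+O_\kappa(x^{-\epsilon})
\]
as $x\to\infty$ in any set on which the determinant of \eqref{sol} is bounded away from zero.
\end{prop}

\begin{proof}
Let $\Pi^0$ be obtained from \eqref{Pi} by keeping only $\Id$ and the listed terms. Put
\[
Y^0=\Id-\sum_f\frac{\zeta_f}{\zeta-\zeta_f}\,y_fe_{f''}^{\mathsf T}.
\]
The system \eqref{sol} says that $Y^0(\Pi^0)^{-1}$ is holomorphic in each disc. In particular $\det Y^0=1$. On the given set of $x$, the matrices $Y^0$, $\Pi^0$ and their inverses are $O_\kappa(1)$ on the contour. Moreover $\Pi=\Pi^0+O_\kappa(x^{-\epsilon})$. Let $Z^0$ be $Y^0$ outside the discs and $Y^0(\Pi^0)^{-1}$ inside. Then $x^\kappa Z(Z^0)^{-1}x^{-\kappa}$ solves a problem of norm $O(x^{-\epsilon})$. The result follows from \eqref{read}.
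\end{proof}

For $n=2$, singular asymptotics of this type were proved by steepest descent in \cite{IMY}.

\section{Applications}

\subsection{The tau function}

\begin{proof}[Proof of Theorem \ref{thmC}]
\emph{Step 1.} The function $tH$ is the constant term of the Laurent polynomial $\frac12\tr(\partial_s\Psi\,\Psi^{-1})^2$ in $\zeta$. Write $\Delta e^{-s\Lambda}=\Id+\Delta^{(1)}\zeta^{-1}+\cdots$ and expand at $\zeta=\infty$. This gives
\[
tH=x^2\tr UV+\tfrac12\tr\Lambda^2-x\tr U(Y_1+\Delta^{(1)}),\qquad
\tr U\Delta^{(1)}=-\I\sum_{j\ne k}\omega_{jk}\nu_{jk}.
\]
The diagonal of $Y_1$ has no terms of degree one. Its terms of degree two are multiples of $1/x$, of $a_{jk}b_{jk}=\I\nu_{jk}/(2\omega_{jk}x)$, of $a_{jk}a_{kj}$ and of $b_{jk}b_{kj}$. Hence
\begin{equation}\label{tH}
x\partial_x\log\tau=2tH=2x^2\tr UV+2\I x\sum\omega_{jk}\nu_{jk}+Q_0+{\rm osc}+O(x^{1-3\varepsilon}).
\end{equation}
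Here $Q_0$ is entire in $(\nu,\Lambda)$. The symbol ${\rm osc}$ stands for a finite sum of terms $(c_1+c_2\log x)x^\gamma e^{\pm4\I\omega_{jk}x}$ with $\re\gamma<1$. Integration gives the stated form of $\tau$, with $Q_0$ in place of $Q$. The errors are holomorphic and locally uniform in $\p$, so they may be differentiated with respect to $\p$.

\emph{Step 2.} Let $d$ be the differential on the space of solutions. Put $B=GVG^{-1}$ and $\vartheta=\tr(A\,dG\,G^{-1})$. By \eqref{iso},
\[
\partial_t(tH)=\tr UB,\qquad
\partial_t\vartheta=\tr([U,B]\,dG\,G^{-1})+\frac{\tr A\,dA}t=d(H-2\tr UB).
\]
So the form $\vartheta+2d(tH)-d\log\tau$ does not depend on $t$.

We evaluate it at $t=0$. With $\widetilde G=t^{-\widehat A}G$,
\[
\vartheta=\log t\int_0^1\tr\big(t^{-\lambda\widehat A}At^{\lambda\widehat A}\,d\widehat A\big)\,d\lambda+\tr\big(t^{-\widehat A}At^{\widehat A}\,d\widetilde G\,\widetilde G^{-1}\big).
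\]
Proposition \ref{zero} bounds $t^{-\lambda\widehat A}(A-\widehat A)t^{\lambda\widehat A}$ for $\lambda=0$ and $\lambda=1$. Decomposing into generalized eigenspaces of ${\rm ad}_{\widehat A}$ extends the bound to $0\le\lambda\le1$, up to powers of $\log t$. Therefore
\[
\vartheta=\log t\,\tr(\widehat A\,d\widehat A)+\tr(\widehat A\,d\widehat G\,\widehat G^{-1})+o(1).
\]
Since $2tH-\tr\widehat A^2$ decays like a power of $t$, we obtain
\begin{equation}\label{act}
d\log\tau=\vartheta+2d(tH)-\tr(\widehat A\,d\widehat G\,\widehat G^{-1})-d\tr\widehat A^2 .
\end{equation}

\emph{Step 3.} At infinity, $G=x^\Lambda Y(0)\,g\,x^{\Lambda'}$ gives
\[
\vartheta=\log x\,\tr(\Lambda\,d\Lambda+\Lambda'd\Lambda')+\tr(\Lambda'g^{-1}dg)+\tr\big(\mathsf A\,dY(0)\,Y(0)^{-1}\big).
\]
By \eqref{asG}, \eqref{asA} and $\varepsilon>1/3$, the last term equals, up to ${\rm osc}+o(1)$,
\[
\I x\sum\omega_{jk}(a_{jk}db_{jk}-b_{jk}da_{jk})
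=\sum\Big(\frac\I2(\alpha_{jk}d\beta_{jk}-\beta_{jk}d\alpha_{jk})-\log(2\omega_{jk}x)\,\nu_{jk}d\nu_{jk}\Big).
\]
Insert this and \eqref{tH} in \eqref{act}. The oscillating terms can be discarded, by averaging over $[x,2x]$ against a smooth bump function. The coefficients of $\log x$ give $dQ_0=dQ$.

The diagonal solutions $A=\Lambda$, $G=t^\Lambda g$ have $\tau=x^{\tr\Lambda^2}e^{x^2\tr UV}$. On them, $Q_0=Q$ and $\Upsilon=1$. Since $Q_0$ is entire, $Q_0=Q$ everywhere. The constant terms now give \eqref{ups}. Its differential says that the canonical symplectic form of $T^*{\rm GL}_n$ equals $\tr(d\Lambda'\wedge g^{-1}dg)+\I\sum d\alpha_{jk}\wedge d\beta_{jk}$.
\end{proof}

\subsection{The unitary solutions}

Let $U$ and $V$ be real. For a unitary solution $dA/dt$ is bounded. So the solution exists for all $t>0$, and $A=\widehat A+O(t)$, $t^{-\widehat A}G=\widehat G+O(t)$ as $t\to0$. The involution $(A,G)\mapsto(-A^\dagger,(G^\dagger)^{-1})$ preserves \eqref{iso}. By the uniqueness in Proposition \ref{zero}, every point of $T^*{\rm U}(n)$ gives a unitary solution.

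\begin{proof}[Proof of Theorem \ref{thmD}]
Here $r=2$, and we take $\ell_1=\{\im s=\frac\pi2\}$ and $\ell_2=\{\im s=\frac{3\pi}2\}$. Write the Bruhat decomposition $C_{\pi/2}=NhP_w^{-1}N'$. Replace $(V,G)$ by $(P_w^{-1}VP_w,GP_w)$, which does not change \eqref{lin}. Then $F_1=F^{(\infty)}_{\pi/2}N$ is adapted to $\mathcal S_1$.

If $F(s)$ solves \eqref{lin}, so does $(F(\bar s+\pi\I)^\dagger)^{-1}$. Since $\Lambda$ and $\Lambda'$ are imaginary, the solutions
\[
F_0(s)=(F_1(\bar s+\pi\I)^\dagger)^{-1}e^{\pi\I\Lambda},\qquad F_2(s)=F_0(s-2\pi\I)e^{2\pi\I\Lambda}
\]
are adapted to $\mathcal S_0$ and $\mathcal S_2$. Evaluating on $\ell_1$ and $\ell_2$ gives
\[
J_1=e^{-\pi\I\Lambda}\,(F_1^\dagger F_1)|_{\ell_1},\qquad J_2=(F_1^\dagger F_1)^{-1}|_{\ell_2}\,e^{3\pi\I\Lambda}.
\]
So each $J_a$ is positive definite up to a positive diagonal factor, and the same holds for its Schur complements. All the factorizations \eqref{LDR} exist, with $D_I>0$.

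$(2)$. For an inversion $(j,k)$ of $w$, (P) fails. On a critical line, $\theta_j-\theta_k$ is then an imaginary multiple of a hyperbolic sine. It has no stationary point there, and the order of $j$ and $k$ is the same on all intervals. On the edges of the band, $|\re(\theta_j-\theta_k)|\ge c_0e^{|\re s|}$, with the sign prescribed by that order. We put $\nu_{jk}=0$ for such pairs.

There is only one block, so Lemma \ref{ends} remains valid for our $F_a$. Take the imaginary solutions $\nu_{jk}$ of \eqref{nu}. As in Lemma \ref{flow}, \eqref{bal} holds modulo integers. Both of its sides are imaginary, so it holds exactly. Define $\alpha$, $\beta$ and $g$ by \eqref{ab} and \eqref{g}. Lemmas \ref{RH} and \ref{loc} and Step 1 of Proposition \ref{exist} now apply unchanged, with $\kappa=0$ and $\varepsilon=\frac12$. This gives \eqref{asG} and \eqref{asA}. Unitarity of $G$ then forces $|g_j|=1$ and $\beta_{jk}=-\overline{\alpha_{jk}}$.

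$(1)$. Without (N), only the local model changes. At a stationary point $s_*$, consider a class of indices with the same value of $\theta_j'(s_*)$. The order $\prec$ is reversed on this class at $s_*$. Let $K$ be the corresponding Schur complement. On the class, $D_{I'}=D_Ie^{2\pi\I\mu}$ with $\mu$ imaginary and $\tr\mu=0$. We use the factor $(1-e^{s_*-s})^{\mu_j}$ in $\Delta_j$.

Put $\varpi=-\I e^{s_*}U$, which is real, and $z=2\sqrt{2x}\sinh\frac12(s-s_*)$. On the class, $x\Theta$ equals $2\I x\varpi+\I\varpi z^2/2$ up to a scalar function. We need entire functions
\[
W_l=(\Id+O(1/z))\,z^\mu e^{\I\varpi z^2/2}
\]
in the five sectors, whose jumps are the factors of the two triangular factorizations of $K$. Here the constant $D_I$ is absorbed in the lower half-plane.

By Sibuya's theorem \cite{Si}, any Stokes data are realized by functions with these asymptotics defined near $z=\infty$. Our data have trivial total monodromy. So the function $W_1^{\rm loc}$ obtained in this way is single valued near $\infty$. It has a Birkhoff factorization $W^{\rm loc}_1=T_\infty z^mT_0$. Here $T_\infty$ is holomorphic and invertible at $\infty$, $T_0$ is entire and invertible, and $m$ is an integer diagonal matrix with $\tr m=\tr\mu=0$. It suffices to prove $m=0$, for which we use the vanishing argument of Zhou \cite{Zh}.

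Suppose that $m_j>0$, and let $y$ be the $j$-th row of $T_0$. Then $ye^{-\I\varpi z^2/2}=O(1/z)$ in the closed upper half-plane, and $yK^{-1}e^{-\I\varpi z^2/2}=O(1/z)$ in the closed lower half-plane. Constant diagonal right factors do not affect these bounds, so we may assume that $K$ is positive definite. Cauchy's theorem in the upper half-plane gives $\int_{\mathbb R}yK^{-1}y^\dagger\,dz=0$. Hence $y=0$, a contradiction.

The parametrix is $W_lz^{-\mu}e^{-\I\varpi z^2/2}$, conjugated by $e^{2\I x\varpi}x^{-\mu/2}$ and by a holomorphic diagonal matrix independent of $x$. It is therefore $\Id+O(x^{-1/2})$ on the circle. It follows that $Y(0)=\Id+O(x^{-1/2})$, and \eqref{read} gives $(1)$.

$(3)$. By the proof of $(2)$ and Theorem \ref{thmB}, a unitary solution with $w={\rm id}$ lies in $\Sol$. Its parameter is \emph{real}, in the sense that $\beta=-\bar\alpha$, $\bar\Lambda=-\Lambda$ and $|g_j|=1$. Every real parameter has $\nu_{jk}=\I|\alpha_{jk}|^2$, and so satisfies the boundary condition. We show that its solution is unitary.

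The involution fixes the trivial solution, so it preserves a neighbourhood of it in $\Sol$. By \eqref{asG}, it acts there as
\[
(\alpha,\beta,\Lambda,g)\mapsto(-\bar\beta,-\bar\alpha,-\bar\Lambda,\bar g^{-1}).
\]
So real parameters near the trivial one give unitary solutions. The real parameters form a connected manifold, and the solution is real analytic on it. Hence all of them give unitary solutions. These have $w={\rm id}$ by $(1)$.

They lie in $\Omega$, so the map is symplectic by Theorem \ref{thmC}. Finally, the set $\{w\neq{\rm id}\}$ is the zero set of a product of minors of $C_{\pi/2}$. This product is real analytic and equals $1$ at the trivial solution.
\end{proof}

\subsection{The sine-Gordon Painlev\'e III equation}

Let $n=2$, let $U$ and $V$ be as in Theorem \ref{thmD}, and put $G=\exp\big(\frac\phi2(E_{12}-E_{21})\big)$ and $y=2\omega_{12}x$. Then \eqref{iso} becomes
\[
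\phi_{yy}+y^{-1}\phi_y+\sin\phi=0.
\]
Here $\Lambda=\Lambda'=0$, so $\nu_{12}=\nu_{21}=\nu$. With $C=C_{\pi/2}$, formula \eqref{J} gives $K_{12}/K_{11}=C_{12}/C_{22}$ and $e^{2\pi\I\nu}=C_{11}C_{22}/\det C$. For real $\phi$ with $C_{22}\neq0$ we obtain, modulo $2\pi$,
\[
\phi=\frac4{\sqrt y}\re\big(\alpha\,y^{-\nu}e^{\I y}\big)+O(y^{-1}),\qquad
\alpha=\frac{\Gamma(1+\nu)}{\sqrt{2\pi}}\,4^{-\nu}e^{\frac{\pi\I\nu}2-\frac{\pi\I}4}\,\frac{C_{12}}{C_{22}}.
\]
This is Novokshenov's formula \cite{No,FIKN}. If $\phi$ is regular at the origin, then $\widehat A=0$, and $C=G(0)$ by \cite[Theorem 5.3]{WX}. In that case the square of the amplitude is $16|\alpha|^2=-\frac{16}\pi\log|\cos\frac12\phi(0)|$.

\end{document}
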